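\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\pa}{\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Flatness of generic Poisson pairs: a direct proof]
{A direct proof of the flatness criterion for generic Poisson pairs
in odd dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a generic Poisson pair on a manifold of odd dimension $m\geq 5$ be
represented by two $(m-2)$-forms $\omega,\omega_1$ and a volume form.
A theorem of Turiel says that the pair is flat exactly when
$d\omega=\lambda\wedge\omega$ and $d\omega_1=\lambda\wedge\omega_1$ for
some $1$-form $\lambda$. We give a short self-contained proof, in both
the smooth and the holomorphic category. It makes no use of the theorem
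that a pair is determined by its Veronese web. Flat coordinates are
obtained by solving $(m-3)/2$ explicit linear Cauchy problems with
constant coefficients.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

Two categories are treated at once in this note: manifolds and tensor
fields are either real and $C^\infty$, or complex and holomorphic. The
ground field is denoted by $\K$.

Compatible Poisson structures entered the theory of integrable systems
with the work of Magri \cite{MA} and of Gelfand and Dorfman \cite{GD}.
A single Poisson structure of constant rank has constant coefficients in
suitable coordinates. A compatible pair need not, and it is called flat
when it does. For generic pairs in odd dimension (the definitions are
recalled in section \ref{sec-2}) the obstruction lies in the Veronese
web of Gelfand and Zakharevich \cite{GZ1,GZ2}.

Criteria that can be tested directly on the two tensors came later.
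Izosimov found a curvature form in dimension three \cite{IZ1}, and showed
that in every odd dimension flatness amounts to the local existence of a
volume form invariant under the Hamiltonian fields of both structures
\cite{IZ2}. Turiel \cite[Theorem 1]{TU3} represented the pair by two
$(m-2)$-forms $\omega,\omega_1$ and a volume form, and proved that in
dimension $m\geq5$ it is flat if and only if
$d\omega=\lambda\wedge\omega$ and $d\omega_1=\lambda\wedge\omega_1$ for
some $1$-form $\lambda$, which need not be assumed closed.

The arguments of \cite{TU3} and \cite{IZ2} both stop before flat
coordinates appear. They show that the web is flat (in \cite{IZ2}, that
there is a polynomial family of Casimir functions of minimal degree), and
then quote the theorem that such a pair is flat. That theorem, due to
Gelfand and Zakharevich in the analytic case \cite{GZ1,GZ2,GZ3} and to
Turiel in the smooth one \cite{TU1}, carries all the analysis of the
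problem. A full account is given in \cite{TU2}, where it is theorem 3.2
and where two further sections are devoted to auxiliary exterior
differential systems.

Here we prove Turiel's criterion without that theorem, without webs and
without the classification of pairs of bivectors. Write $m=2k+1$. The
form $\lambda$ quickly yields coordinates $x_0,\dots,x_k,y_1,\dots,y_k$
in which all brackets are constant except the $\{y_i,y_j\}$. We arrange
these in vectors $c_1,\dots,c_k$ and write down symmetric hyperbolic
operators $L_1,\dots,L_k$, with constant coefficients, such that a change
$y\mapsto y+f(x)$ replaces $c_i$ by $c_i-L_if$, while the Jacobi identity
reads $L_ic_l=L_lc_i$. The $c_i$ can then be removed one at a time.
Beyond the theorems of Darboux, Frobenius and Poincar\'e, we need only
the Cauchy problem for such operators (lemma \ref{lem-2}).

Several ideas are borrowed. The form $\gamma_t$ of section \ref{sec-2}
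and its computation in Darboux coordinates come from \cite{IZ2}. The
argument that $\lambda$ is closed, and the use of Casimirs at distinct
values of the parameter, come from \cite{TU3}. Removing the brackets
$\{y_i,y_j\}$ by a linear equation is the strategy of \cite{GZ2,TU1,TU2},
and symmetric hyperbolic systems are already Turiel's tool in the smooth
case. The contribution of this note is the explicit form of the problem
in section \ref{sec-3}, which reduces its solution to a few lines. The
criterion is deduced in section \ref{sec-4}.

\section{Preliminaries}\label{sec-2}

Let $M$ be a manifold of dimension $m=2k+1\geq3$ with a volume form
$\Omega$. An $(m-2)$-form $\omega$ \emph{represents} the bivector
$\Lambda$ if
\[
\Lambda(\alpha,\beta)\,\Omega=\alpha\wedge\beta\wedge\omega
\]
for all $1$-forms $\alpha,\beta$. We write $\Lambda\alpha$ for the vector
field $\Lambda(\alpha,\cdot)$. Thus $\alpha\in\ker\Lambda$ if and only if
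$\alpha\wedge\omega=0$. If $\Lambda$ has constant coefficients in
coordinates $z$, and $\Omega=\rho\,dz_1\wedge\dots\wedge dz_m$, then
$\omega/\rho$ has constant coefficients too, and so
\begin{equation}\label{eq-rho}
d\omega=(d\rho/\rho)\wedge\omega .
\end{equation}

Two bivectors $\Lambda,\Lambda_1$ form a \emph{Poisson pair} if all their
linear combinations with constant coefficients are Poisson. The pair is
\emph{flat} if each point has coordinates around it in which both have
constant coefficients. It is \emph{generic} if $(a\Lambda+b\Lambda_1)^k$
vanishes nowhere, for every $(a,b)\in\C^2-\{0\}$; in the real case the
tangent spaces are complexified when needed. We say that
$(\omega,\omega_1,\Omega)$ represents the pair if $\omega$ and $\omega_1$
represent $\Lambda$ and $\Lambda_1$ with respect to $\Omega$.

From now on $(\Lambda,\Lambda_1)$ is a generic Poisson pair. Put
$P_t=\Lambda+t\Lambda_1$, and let $\gamma_t$ be the $1$-form obtained by
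contracting $\Omega$ with $P_t^{\,k}$. At each point $\gamma_t$ is a
polynomial of degree $k$ in $t$ with no complex zero. It spans the line
$\ker P_t$, and its leading coefficient spans $\ker\Lambda_1$. Fix
distinct real numbers $a_1,\dots,a_k$ and expand in partial fractions:
\begin{equation}\label{eq-frac}
\frac{\gamma_t}{(t-a_1)\cdots(t-a_k)}
=\alpha_0+\sum_{i=1}^k\frac{\alpha_i}{t-a_i}.
\end{equation}
Then $\alpha_0$ spans $\ker\Lambda_1$ and $\alpha_i$ spans $\ker P_{a_i}$
for $i\geq1$. Set $Y_i=\Lambda_1\alpha_i$, $i=1,\dots,k$. From
$P_t=P_{a_i}+(t-a_i)\Lambda_1$ and $P_t\gamma_t=0$ we get
\begin{equation}\label{eq-ham}
P_t\alpha_i=(t-a_i)Y_i\quad(i\geq1),\qquad
P_t\alpha_0=-(Y_1+\dots+Y_k).
\end{equation}

The two lemmas below are classical. Their proofs are short and we
include them.

\begin{lemma}\label{lem-1}
At every point the forms $\alpha_0,\dots,\alpha_k$ are linearly
independent, so are the vectors $Y_1,\dots,Y_k$, and $\alpha_i(Y_j)=0$
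for all $i,j$.
\end{lemma}

\begin{proof}
We have $\alpha_i(Y_j)=\Lambda_1(\alpha_j,\alpha_i)$, which is zero if
$i=0$ or $i=j$. In the other cases
$(a_i-a_j)\alpha_i(Y_j)=P_{a_i}(\alpha_j,\alpha_i)=0$.

Fix a point. Let $V$ and $W$ be the complex spans of the $\alpha_i$ and
of the $Y_i$, and let $r=\dim V\leq k+1$. As $\Lambda_1$ maps $V$ onto
$W$ with kernel $\C\alpha_0$, we have $\dim W=r-1$. By \eqref{eq-ham},
$P_t\colon V\to W$ is given by an $(r-1)\times r$ matrix, affine in $t$,
with kernel $\C\gamma_t$. Its signed maximal minors form a non-zero
vector $q(t)\gamma_t$ of this kernel, polynomial in $t$ of degree at most
$r-1$. Since $\gamma_t$ has no zero, the rational function $q$ has no
pole and is a polynomial. Hence $r-1\geq k$, so $\dim V=k+1$ and
$\dim W=k$.
\end{proof}

\begin{lemma}\label{lem-2}
On $\K\times\K^N$, with coordinates $(s,w)$, let
$L=\pa/\pa s+\sum_\nu A_\nu\,\pa/\pa w_\nu$, where the $A_\nu$ are
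constant real symmetric $k\times k$ matrices. For each germ $g$ of a
$\K^k$-valued function at the origin there is exactly one germ $f$ such
that $Lf=g$ and $f=0$ on $\{s=0\}$.
\end{lemma}

\begin{proof}
For holomorphic germs this is the Cauchy--Kovalevskaya theorem. For
smooth germs we recall the usual argument (see \cite{FR,JO}). Put
$A(\xi)=\sum\xi_\nu A_\nu$. Cut $g$ off so that it has compact support,
take its Fourier transform $\hat g$ in $w$, and set
\[
\hat f(s,\xi)=\int_0^s e^{-\mathrm i(s-\sigma)A(\xi)}\,
\hat g(\sigma,\xi)\,d\sigma .
\]
The exponential is unitary, so $\hat f$ and its $s$-derivatives decrease
rapidly in $\xi$, locally uniformly in $s$. The real part of the inverse
transform is a smooth solution.

If $Lf=0$, then
$\pa_s|f|^2+\sum\pa_{w_\nu}\langle A_\nu f,f\rangle=0$. Take
$C>\max_{|\xi|=1}\|A(\xi)\|$ and $\varepsilon>0$ small. By the divergence
theorem, the integral of $|f(s,\cdot)|^2$ over the ball
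$|w|\leq\varepsilon-C|s|$ does not increase as $s$ moves away from $0$.
So if $f=0$ on $\{s=0\}$, then $f=0$ for $|w|+C|s|<\varepsilon$.
\end{proof}

\section{The case of closed Casimir forms}\label{sec-3}

Let $e_1,\dots,e_k$ be the standard basis of column vectors of $\K^k$,
and consider the real symmetric matrices
\[
E_i=e_ie_i^{\top},\qquad
B_i=\sum_{j\neq i}\frac{(e_i-e_j)(e_i-e_j)^{\top}}{a_i-a_j},
\qquad i=1,\dots,k .
\]
On $\K^k$-valued functions $f=(f_1,\dots,f_k)$ of $x=(x_0,\dots,x_k)$
define
\[
L_i=\pa_i-E_i(\pa_1+\dots+\pa_k)+B_i\,\pa_0,
\]
where $\pa_i=\pa/\pa x_i$. Since $\sum E_i$ is the identity and
$\sum B_i=0$, we have $\sum L_i=0$. For $j\neq i$ the $j$-th component of
$L_if$ is
\begin{equation}\label{eq-L}
(L_if)_j=\pa_if_j+\frac{\pa_0(f_i-f_j)}{a_j-a_i}.
\end{equation}

\begin{proposition}\label{pro-1}
If $\alpha_0,\dots,\alpha_k$ are closed, then around each point there
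are coordinates $(x_0,\dots,x_k,y_1,\dots,y_k)$ in which
\begin{equation}\label{eq-flat}
\Lambda+t\Lambda_1=\sum_{j=1}^k
\Bigl((t-a_j)\frac{\pa}{\pa x_j}-\frac{\pa}{\pa x_0}\Bigr)
\wedge\frac{\pa}{\pa y_j}\qquad\text{for all }t .
\end{equation}
\end{proposition}

\begin{proof}
We work with germs at the given point.

\smallskip
\emph{Step 1: adapted coordinates.}
Write $\alpha_i=dx_i$, with $x_i$ vanishing at the point. For $\Lambda_1$
the $x_i$ are in involution by lemma \ref{lem-1}, so their Hamiltonian
fields $Y_1,\dots,Y_k$ commute. Straighten these independent fields
simultaneously. As the $x_i$ are $k+1$ independent first integrals of
them, we obtain coordinates $(x,y)$ with $Y_j=\pa/\pa y_j$. Call such
coordinates \emph{adapted}. If $(x,y)$ is adapted, so is $(x,y+f(x))$
for any $f$.

Let $\{\ ,\ \}$ be the bracket of $P_t$. By \eqref{eq-ham}, for functions
$h,h'$ of $x$ alone,
\begin{equation}\label{eq-br}
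\{h,h'\}=0,\qquad \{h,y_j\}=(t-a_j)\,\pa_jh-\pa_0h .
\end{equation}
So \eqref{eq-flat} holds as soon as all the $\{y_i,y_j\}$ vanish. These
brackets are affine in $t$, and therefore can be written in a unique way
as
\[
\{y_i,y_j\}=(t-a_i)\,c_{ij}-(t-a_j)\,c_{ji},\qquad i\neq j,
\]
with $c_{ij}$ independent of $t$. For $t\neq a_l$ the field
$\pa/\pa y_l$ is Hamiltonian for $P_t$, by \eqref{eq-ham}, and so
preserves it. Hence the $c_{ij}$ depend on $x$ only. Define the diagonal
terms by $c_{jj}=-\sum_{i\neq j}c_{ij}$ and put
$c_i=(c_{i1},\dots,c_{ik})$. Then $\sum c_i=0$.

\smallskip
\emph{Step 2: two identities.}
We claim that, in any adapted coordinates and for all $i,l$:
\begin{enumerate}
\item[(A)] the change $y\mapsto y+f(x)$ replaces $c_i$ by $c_i-L_if$;
\item[(B)] $L_ic_l=L_lc_i$.
\end{enumerate}
To check their $j$-th components, take $t=a_j$ and write $b_i=a_j-a_i$.
Then $\{y_i,y_j\}=b_ic_{ij}$ and $\{h,y_i\}=(b_i\pa_i-\pa_0)h$, with
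$b_j=0$.

For $i\neq j$, formulas \eqref{eq-br} and \eqref{eq-L} give
\[
\{y_i+f_i,\,y_j+f_j\}
=b_ic_{ij}-\pa_0f_i-(b_i\pa_i-\pa_0)f_j
=b_i\bigl(c_{ij}-(L_if)_j\bigr).
\]
This is the $j$-th component of (A) for $i\neq j$. The case $i=j$ follows
from $\sum c_i=0$ and $\sum L_i=0$.

For distinct $i,l,j$, the Jacobi identity for $y_i,y_j,y_l$ is
\[
(b_l\pa_l-\pa_0)(b_ic_{ij})-(b_i\pa_i-\pa_0)(b_lc_{lj})
-\pa_0(b_lc_{li}-b_ic_{il})=0 .
\]
After division by $b_ib_l$ it becomes
\[
\pa_lc_{ij}+\frac{\pa_0(c_{il}-c_{ij})}{b_l}
=\pa_ic_{lj}+\frac{\pa_0(c_{li}-c_{lj})}{b_i},
\]
that is, $(L_lc_i)_j=(L_ic_l)_j$. So the skew-symmetric matrix
$K_{il}=(L_ic_l-L_lc_i)_j$ vanishes outside its $j$-th row and column.
Each of its rows has sum zero, again because $\sum c_l=0$ and
$\sum L_l=0$. Hence $K=0$, which proves (B).

\smallskip
\emph{Step 3: removing the $c_i$.}
In the variables $s_i=x_i-x_k$ $(1\leq i<k)$, $u=x_k$, $v=x_0$,
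\[
L_i=\frac{\pa}{\pa s_i}-E_i\frac{\pa}{\pa u}+B_i\frac{\pa}{\pa v},
\qquad 1\leq i<k,
\]
so lemma \ref{lem-2} applies to $L_i$ with $s=s_i$.

Let $1\leq r<k$, and suppose that $c_i=0$ for all $i<r$. Solve
\[
L_rf=c_r,\qquad f=0\ \text{ on }\{s_r=0\},
\]
and pass to the adapted coordinates $(x,y+f)$. By (A) the new vectors are
$c'_r=0$ and $c'_i=-L_if$ for $i<r$. The latter vanish on $\{s_r=0\}$,
since $L_i$ only differentiates along this hyperplane. By (B), applied in
the new coordinates,
\[
L_rc'_i=L_ic'_r=0 .
\]
Uniqueness in lemma \ref{lem-2} now gives $c'_i=0$ for all $i\leq r$.

After doing this for $r=1,\dots,k-1$ we have $c_1=\dots=c_{k-1}=0$. Then
$c_k=0$ as well, because $\sum c_i=0$, and \eqref{eq-flat} holds.
\end{proof}

\section{The criterion in odd dimension}\label{sec-4}

\begin{theorem}[Turiel \cite{TU3}]\label{teo-1}
Let $M$ be a smooth or complex manifold of odd dimension $m\geq5$, and
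let $(\omega,\omega_1,\Omega)$ represent a Poisson pair
$(\Lambda,\Lambda_1)$ that is generic at every point of $M$. The pair is
flat if and only if some $1$-form $\lambda$ on $M$ satisfies
\begin{equation}\label{eq-lam}
d\omega=\lambda\wedge\omega,\qquad d\omega_1=\lambda\wedge\omega_1 .
\end{equation}
\end{theorem}

\begin{proof}
If the pair is flat, \eqref{eq-rho} gives a solution of \eqref{eq-lam} on
each flat chart. The difference of two solutions lies in
$\ker\Lambda_1\cap\ker P_{a_1}$, which is zero because $\alpha_0$ and
$\alpha_1$ are independent. So the local solutions glue to a form on $M$.

Conversely, assume \eqref{eq-lam} and fix $t\in\K$. The Poisson structure
$P_t$ has constant rank, so by Darboux's theorem (see \cite{WE}) it has
constant coefficients in some local coordinates $z$. Write
$\Omega=\rho\,dz_1\wedge\dots\wedge dz_m$ and $\mu=d\rho/\rho$. As
$\omega+t\omega_1$ represents $P_t$, comparing \eqref{eq-rho} with
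\eqref{eq-lam} gives $(\lambda-\mu)\wedge(\omega+t\omega_1)=0$. Thus
$\lambda-\mu$ lies in $\ker P_t$ and is a multiple of $\gamma_t$. Since
$\gamma_t/\rho$ has constant coefficients,
\[
d\gamma_t=\mu\wedge\gamma_t=\lambda\wedge\gamma_t .
\]
This holds for every $t$, so by \eqref{eq-frac}
\[
d\alpha_i=\lambda\wedge\alpha_i,\qquad i=0,\dots,k .
\]
Differentiating, we get $d\lambda\wedge\alpha_i=0$. As $k\geq2$, the
$2$-form $d\lambda$ is divisible by the three independent forms
$\alpha_0,\alpha_1,\alpha_2$, and is therefore zero. Locally
$\lambda=dg$. Replacing $\Omega$ by $e^{-g}\Omega$ replaces each
$\alpha_i$ by the closed form $e^{-g}\alpha_i$, and proposition
\ref{pro-1} shows that the pair is flat.
\end{proof}

\begin{remark}\label{rem-1}
The hypothesis $m\geq5$ served only to prove $d\lambda=0$. Hence in every
odd dimension $m\geq3$ a generic pair is flat if and only if it has local
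representatives with $\omega$ and $\omega_1$ closed. This is the
invariant volume criterion of \cite{IZ2}.
\end{remark}

\begin{remark}\label{rem-2}
Proposition \ref{pro-1} also reproves the result quoted in the earlier
proofs. Suppose that $F_t$ is a Casimir function of $P_t$, polynomial of
degree $k$ in $t$, with $dF_t$ nowhere zero. Then $dF_t=q\gamma_t$. As in
lemma \ref{lem-1}, $q$ is polynomial in $t$, and comparing degrees shows
that it does not depend on $t$. For the volume form $q\Omega$ the forms
$\alpha_i$ are closed, so the pair is flat.
\end{remark}

\end{document}
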